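# Sharp constants and adaptive adversaries in metric distortion with online candidate arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujii, Oh and Sakaue showed that deterministic incumbent-versus-challenger elections with pairwise ballots have optimal metric distortion $\Theta(\sqrt T)$. We determine the optimum up to an additive constant. It is $2\sqrt T+O(1)$ when the horizon $T$ is known, and $\sqrt{8t}+O(1)$ at round $t$ when it is not. We also prove their conjecture that, with full rankings, the optimal distortion of randomized rules against adaptive adversaries lies strictly between $3$ and $2+\sqrt5$.

## 1. Introduction

### The model

We use the model of Fujii, Oh and Sakaue [FOS], an online version of metric distortion [ABEPS]. An adversary first fixes a finite set $N$ of voters, a pseudometric $\rho$ on $N$, and a horizon $T$. In round $t$ it adds a candidate $c_t$, extending the pseudometric $d$ and the voters' strict rankings. The rankings must be *consistent* with $d$: if $a\succ_i b$, then $d(i,a)\le d(i,b)$.

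A rule sets $x_1=c_1$ and in each later round chooses a winner $x_t\in\{x_{t-1},c_t\}$. With *partial information* it sees each voter's comparison of $x_{t-1}$ and $c_t$. With *full information* it sees each voter's ranking of $c_1,\dots,c_t$.

Let $\mathrm{sc}(c)$ be the average distance from the voters to $c$, and let $\mathrm{OPT}_t=\min_{s\le t}\mathrm{sc}(c_s)$. A rule has distortion at most $D$ at round $t$ if, against every adversary,
$$\mathbb E\,\mathrm{sc}(x_t)\le D\cdot \mathbb E\,\mathrm{OPT}_t .$$
It has distortion at most $D$ if this holds at every round. An *adaptive* adversary sees the earlier winners, and an *oblivious* one does not. The inequality is linear, so allowing the adversary to randomize changes nothing.

### Best previous results

**Partial information.** The *threshold rule* of [FOS] switches in round $t$ exactly when at most an $\alpha_t$ fraction of the voters prefer the incumbent. For nonincreasing $\alpha_t\le 1/4$, they bound its distortion by $2/\alpha_t+8\sum_{s=2}^t\alpha_s+1$. This gives $12\sqrt t-3$ without knowledge of the horizon, and $8\sqrt T+O(1)$ when tuned to a known horizon. Their lower bound for deterministic rules is $2\lfloor\sqrt T\rfloor-1$. For randomized rules they prove the exact values $3$ (oblivious) and $5$ (adaptive).

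**Full information.** The optimal distortion is $2+\sqrt5\approx4.2361$ for deterministic rules, and $3$ for randomized rules against oblivious adversaries. The upper bounds are due independently to [FOS] and to Ghasemi, Seddighin and Seddighin [GSS], building on [MW] and [AP]. The matching lower bounds are from [FOS].

Let $\Delta^*$ be the optimal distortion of randomized rules with full information against adaptive adversaries. Only the inherited bounds $3\le\Delta^*\le2+\sqrt5$ were known. [FOS] conjecture that both inequalities are strict.

### New results

**Theorem 1.** Consider deterministic rules with partial information.

- (a) For a known horizon $T\ge2$, a threshold rule has distortion at most $2\lceil\sqrt T\rceil+5$. Hence the optimal distortion is $2\sqrt T+O(1)$.
- (b) A threshold rule that does not know the horizon has distortion less than $\sqrt{8t}+8$ at every round $t$.
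- (c) Every rule that does not know the horizon has distortion greater than $\sqrt{8t}-4$ at infinitely many rounds $t$.

So not knowing the horizon costs a factor of exactly $\sqrt2$ asymptotically.

**Theorem 2.** There is an absolute constant $\varepsilon_0>0$ such that
$$3+\varepsilon_0\ \le\ \Delta^*\ \le\ 4.23\ <\ 2+\sqrt5 .$$
The lower bound holds even if the rule knows the horizon and knows that all distances between distinct voters equal $2$.

Theorem 2 proves the conjecture: the deterministic, adaptive and oblivious optima are pairwise different. It does not determine $\Delta^*$. Both numerical gains are small, and our $\varepsilon_0$ is extremely small.

## 2. Conventions

For $S\subseteq N$, $|S|$ denotes the *fraction* of voters in $S$, also called its mass. For a function $f$ on $N$, $\int f$ is its average, and $f[S]=\int f\mathbf 1_S$. In an analysis we may split every voter into identical copies, so that subsets of the rational masses we need exist.

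A *location* is a function $u:N\to\mathbb R_{\ge0}$ such that
$$|u(i)-u(j)|\le\rho(i,j)\le u(i)+u(j)\qquad(i,j\in N).$$
Every candidate $c$ has the location $d(\cdot,c)$, and averages of locations are locations. Conversely, an adversary may place each new candidate at any location, taking shortest-path distances between candidates. This changes no earlier distance. If all distinct voters are at distance $2$, then every $u\ge1$ with $\max u-\min u\le2$ is a location.

The triangle inequality gives, for candidates $a,b,y$ and a voter $i$,
$$a\succeq_i b\quad\Longrightarrow\quad d(a,y)\le d(b,y)+2d(i,y).\tag{1}$$

## 3. Deterministic rules: proof of Theorem 1

The analysis in [FOS], like Kempe's analysis of Ranked Pairs [K], compresses a run of supermajority wins into one majority win. We instead let each voter certify the whole stretch around a checkpoint on which she never dissents. We also use disjoint groups of voters to pay for a rejection and for the later switches, so that the two losses do not add up. Measuring candidates by their distance to the benchmark follows [CR].

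**Lemma 3.** Let $k\ge4$ be an integer, and let $y,a_0,\dots,a_m$ be candidates. Put $Q_s=\{i:a_{s-1}\succ_i a_s\}$ and $q_s=|Q_s|$. Suppose that:

- at least a $1/k$ fraction of the voters have $a_0\succeq_i y$;
- $\{1,\dots,m\}$ can be partitioned into at most $k-1$ intervals $I$, each satisfying $\sum_{s\in I}q_s+\max_{s\in I}q_s\le1-2/k$.

Then $\mathrm{sc}(a_m)\le(2k+1)\,\mathrm{sc}(y)$.

*Proof.* Put $r(i)=d(i,y)$, $H_s=\min_{u\ge s}d(a_u,y)$, and $\delta_s=H_s-H_{s-1}\ge0$. Choose a set $Q$ of mass exactly $1/k$ on which $a_0\succeq_i y$. By (1), $H_0\le2r(i)$ for $i\in Q$, so
$$H_0\le2k\,r[Q].\tag{2}$$

Suppose that $i\notin Q_s$ for all $p<s\le p'$. We claim that
$$H_{p'}-H_p\le2r(i).\tag{3}$$
Let $u\ge p$ attain the minimum defining $H_p$. If $u\ge p'$, the left side is zero. Otherwise $a_{p'}\succeq_i a_u$ by transitivity, and (1) gives $H_{p'}\le d(a_{p'},y)\le H_p+2r(i)$.

Write the intervals as $(j_0,j_1],\dots,(j_{b-1},j_b]$, with $j_0=0$ and $j_b=m$. There are at most $k$ *checkpoints* $j_0,\dots,j_b$. For each checkpoint $j$ and each voter $i\notin Q$, apply (3) to the maximal interval $[p,p']$ that contains $j$ and satisfies its hypothesis. Integrating over $i\notin Q$ and summing over the checkpoints gives
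$$\sum_s\kappa_s\delta_s\le2k\,r[N\setminus Q].$$
Here $\kappa_s$ is the mass of voters whose interval has $p<s\le p'$, summed over the checkpoints.

If $j<s\le j'$ for consecutive checkpoints $j,j'$, then these two alone give
$$\kappa_s\ge\Big(1-\frac1k-\sum_{j<u\le s}q_u\Big)+\Big(1-\frac1k-\sum_{s\le u\le j'}q_u\Big)\ge1 .$$
Hence $H_m-H_0\le2k\,r[N\setminus Q]$. Adding (2) gives $d(a_m,y)=H_m\le2k\,\mathrm{sc}(y)$. Finally, $\mathrm{sc}(a_m)\le \mathrm{sc}(y)+d(a_m,y)$. ∎

To compare the winner $x_t$ of a threshold rule with $y=c_u$, where $u\le t$, take $a_0=x_u$. Let $a_1,\dots,a_m$ be the challengers accepted in rounds $u+1,\dots,t$. Either $a_0=y$, or more than an $\alpha_u$ fraction prefer $a_0$ to $y$. So the first hypothesis of Lemma 3 holds if all thresholds up to round $t$ are at least $1/k$.

**Proof of (a).** Use the constant threshold $1/k$, where $k=\lceil\sqrt T\rceil+2$. There are at most $T-1\le(k-1)(k-3)$ switches. Split them into at most $k-1$ intervals of at most $k-3$ switches each. Every interval has $\sum q_s+\max q_s\le(k-2)/k$. Lemma 3 gives distortion at most $2k+1=2\lceil\sqrt T\rceil+5$. ∎

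**Proof of (b).** Let *epoch* $j$ consist of the $j$ rounds $t$ with $j(j-1)/2<t\le j(j+1)/2$. These rounds satisfy
$$2j-1<\sqrt{8t}<2j+1.\tag{4}$$
Use the threshold $1/(j+3)$ in epoch $j$.

For a round $t$ in epoch $j$, take $k=j+3$ and group the switches by epoch. There are at most $j$ groups. The group of epoch $e\le j$ has $\sum q_s+\max q_s\le(e+1)/(e+3)\le1-2/k$. By Lemma 3 and (4), the distortion is at most $2j+7<\sqrt{8t}+8$. ∎

For (c) we extend the cyclic instance of [FOS] to varying amounts of dissent.

**Lemma 4.** Let $1\le t_0<T$, and let $q_t\in(0,1]$ be rational for $t_0<t\le T$. Every deterministic rule has either distortion at least $2/q_t-1$ at some round $t\in(t_0,T]$, or distortion at least $1+2\sum_t q_t$ at round $T$.

*Proof.* Arrange a suitable number of voters on a circle. Let $Q_{t_0+1},\dots,Q_T$ be consecutive arcs of masses $q_t$, wrapping around as necessary. Up to round $t_0$, everyone prefers the challenger. In round $t>t_0$, exactly the voters of $Q_t$ prefer the incumbent.

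Suppose the rule rejects $c_t$ for some $t>t_0$. On a line, put all earlier candidates at $0$, the voters of $Q_t$ at $1$, and $c_t$ and all other voters at $2$. Each voter ranks a new candidate first if she prefers it to the incumbent, and last otherwise. This is consistent and produces the prescribed ballots. The ratio at round $t$ is $(2-q_t)/q_t$.

Suppose instead that the rule accepts all these challengers. Put distinct voters at distance $2$, set
$$d(i,c_t)=1+2\,\#\{s\in(t_0,t]:i\in Q_s\},$$
and break ties toward later candidates. The counts of two voters differ by at most one, so these are locations. They produce the prescribed ballots, and $\mathrm{sc}(c_T)/\mathrm{sc}(c_1)=1+2\sum_tq_t$. ∎

Taking $t_0=1$ and $q_t=1/\lfloor\sqrt T\rfloor$ recovers the lower bound $2\lfloor\sqrt T\rfloor-1$ of [FOS], which matches (a).

**Proof of (c).** Fix any $J_0\ge1$. Let $t_0$ and $T$ be the last rounds of epochs $J_0$ and $J$, and set $q_t=1/(j-1)$ in each epoch $j>J_0$. By (4), $2/q_t-1=2j-3>\sqrt{8t}-4$. Since the harmonic series diverges, for large $J$ we also have
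$$1+2\sum_tq_t=1+2(J-J_0)+2\sum_{j=J_0+1}^J\frac1{j-1}\ge2J+1>\sqrt{8T}.$$
By Lemma 4, some round $t>t_0$ has distortion greater than $\sqrt{8t}-4$. As $t_0$ can be arbitrarily large, there are infinitely many such rounds. ∎

## 4. Distortion 4.23 against adaptive adversaries

### The rule

For $\lambda\in(0,1)$, the deterministic rule $\mathcal R_\lambda$ accepts the challenger $c$ exactly when $|\{i:z\succ_i c\}|\le\lambda$ for **every earlier winner** $z$. It maintains the two-step property of Munagala and Wang's weighted uncovered set [MW].

**Lemma 5.** Under $\mathcal R_\lambda$, for every $y\in\{c_1,\dots,c_t\}$ there is a candidate $z$ with
$$|\{i:x_t\succeq_i z\}|\ge1-\lambda\qquad\text{and}\qquad|\{i:z\succeq_i y\}|\ge\lambda .$$

*Proof.* The first inequality holds for every winner $z$ up to round $t$. If $y$ was a winner, take $z=y$. Otherwise take a winner that caused the rejection of $y$. ∎

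Our rule makes one random choice, before the first round:

1. With probability $13/15$, it runs $\mathcal R_{0.61}$.
2. With probability $1/15$, it runs $\mathcal R_{1/4}$.
3. With probability $1/15$, it draws a uniformly random voter and always holds her favorite candidate. This is the persistent random dictatorship of [FOS].

Mixing rules with complementary worst cases is familiar from the static problem [CRWW]. Here the adversary may learn the branch and then present different candidates, with a different optimum, in each one. However, $\rho$ is fixed in advance. We bound costs by routing through voters, in the spirit of Kempe's flows [K], and use the optimum of one branch to pay for voter–voter distances arising in another.

### Notation

Put $D=4.23$. Fix a deterministic adaptive adversary and a round $t$. We identify candidates with their locations.

In branch 1, let $x$ be the winner, $y$ an optimal candidate, and $z$ the candidate given by Lemma 5. Choose sets $A,S$ such that
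$$|A|=0.39,\quad x\succeq_i z\text{ on }A,\qquad |S|=0.61,\quad z\succeq_i y\text{ on }S.$$
Let $B=N\setminus A$.

In branch 2, let $x'$ be the winner, $X_2$ its cost, and $w$ an optimal candidate. By Lemma 5 and the triangle inequality, there are sets $V,U$ with $|V|=3/4$ and $|U|=1/4$ such that
$$x'(i)\le\rho(i,j)+w(j)\qquad(i\in V,\ j\in U).\tag{5}$$

In branch 3, let $X_3$ be the expected cost. Let $v_i$ be the location of an optimal candidate when the dictator is $i$, and let $v$ be the average of the locations $v_i$.

We must prove
$$13\int x+X_2+X_3\le D\Big(13\int y+\int w+\int v\Big).\tag{6}$$

Define
$$\tau=4|U\cap B|\in[0,1],\qquad R=B\setminus U,\qquad r=|R|=0.61-\frac\tau4\ge0.36,\qquad\sigma=1-\frac{5\tau}6 .$$
We use two probability densities on $N$:

- $\pi$ spreads mass $\sigma$ uniformly on $R$, and the rest uniformly on $A$.
- $\iota$ spreads mass $\frac23(1-\tau)$ uniformly on $V\cap B$, and the rest uniformly on $V\cap A$.

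Since $r\ge0.36$, $|V\cap A|\ge0.14$ and $|V\cap B|\ge0.36$, we have $\pi<2.8$ and $\iota<7.2$ pointwise.

An *edge* is a pair of voters with a nonnegative weight. Its cost is its weight times their distance. The *load* of a collection of edges is the function $L$ for which $L[P]$ is the total weight of edge endpoints in $P$, for every $P\subseteq N$. For any location $u$, the total cost of the collection is at most $\int Lu$. We call this *charging* the edges to $u$.

### Step 1: Routing branches 2 and 3

In branch 2, draw $j$ uniformly from $U$, and independently draw $i$ from $\iota$. By (5),
$$x'(k)\le\begin{cases}\rho(k,j)+w(j),&k\in V,\\ \rho(k,i)+\rho(i,j)+w(j),&k\notin V.\end{cases}$$
Averaging bounds $X_2$ by $4w[U]$ plus the cost of edges with load $1+4\cdot\mathbf 1_U+\iota/2$.

In branch 3 with dictator $i$, the distance from voter $k$ to the winner is at most $\rho(k,i)+v_i(i)$. For every $j$, this is at most $\rho(k,i)+\rho(i,j)+v_i(j)$. Draw $k,i$ uniformly and $j$ from $\pi$, all independently. Averaging bounds $X_3$ by $\int\pi v$ plus the cost of edges with load $3+\pi$.

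The combined load is
$$L_0=4+4\cdot\mathbf 1_U+\iota/2+\pi<15,$$
and
$$L_0[A]=1.56+\tfrac76+\tfrac\tau6,\qquad L_0[B]=2.44+\tfrac43-\tfrac\tau6 .$$

### Step 2: Charging the edges

Let $F_0$ consist of the branch-3 edges with both ends in $R$. Its load is $2(r+\sigma)\mathbf 1_R$. Its total load satisfies
$$2r(r+\sigma)-1.94(1-\tau)=0.0242-\tfrac{14}{75}\tau+\tfrac{13}{24}\tau^2>0,$$
because the quadratic has negative discriminant. We can therefore **charge to $w$** a common fraction of each edge of $F_0$, with total load $1.94(1-\tau)$. The load charged is
$$L_w=\frac{1.94(1-\tau)}r\,\mathbf 1_R\le2(r+\sigma)\mathbf 1_R\le3.22\cdot\mathbf 1_R .$$

Choose $R'\subseteq V\cap B$ of mass $0.36$. Let $F_1\supseteq F_0$ consist of the branch-3 edges with both ends in $B$, together with the branch-2 edges $(k,j)$ with $k\in R'$ and $j\in U\cap B$. The load of $F_1$ is
$$(1.22+\sigma)\mathbf 1_B+\frac{0.61\sigma}r\mathbf 1_R+\tau\mathbf 1_{R'}+1.44\cdot\mathbf 1_{U\cap B}.$$
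Its total is $0.7442+1.22\sigma+0.72\tau\ge1.94-\tau/3$. We can therefore **charge to $v$** a common fraction of what remains of $F_1$, with total load $(1.94-\frac13)\tau$. Call this load $L_v$.

**Charge all remaining edges to $y$.** Their load $L$ satisfies $0\le L<15$ and
$$L[A]=1.56+\tfrac76+\tfrac\tau6,\qquad L[B]=\tfrac{11}6+\tfrac\tau6 .$$

Define the unused capacities $g_w=D-4\cdot\mathbf 1_U-L_w$ and $g_v=D-\pi-L_v$. We have shown
$$X_2+X_3-D\int w-D\int v\le\int Ly-\int g_ww-\int g_vv.\tag{7}$$

Both capacities are nonnegative. For $g_w$ this holds because $R\cap U=\emptyset$. For $g_v$, use $\sigma+\tau\le7/6$ to bound $\pi+L_v$:

- on $A$, it is less than $2.8$;
- on $U\cap B$, it is at most $1.22+\frac76+1.44<3.9$;
- on $R$, it is at most $1.22+\frac76+\frac{1.61\sigma-1.94(1-\tau)}r\le1.22+\frac76+\frac{0.27}{0.36}<3.2$.

### Step 3: Passing the unused capacity to branch 1

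Direct calculation gives
$$\begin{aligned}
g_w[A]&=0.6497+\tau, & g_w[B]&=0.6403+0.94\tau,\\
g_v[A]&=1.6497-\tfrac56\tau, & g_v[B]&=1.5803+\big(\tfrac76-1.94\big)\tau .
\end{aligned}$$
In each row the first number exceeds the second, by $0.0094+0.06\tau$ and by $0.0694-0.06\tau$ respectively. Scale $g_w$ and $g_v$ down on $A$ until $g_w[A]=g_w[B]$ and $g_v[A]=g_v[B]$. Inequality (7) remains true.

For $i\in A$ and $k\in B$ we have $w(i)+w(k)\ge\rho(i,k)\ge x(k)-x(i)$. Multiply by $g_w(i)g_w(k)/g_w[A]$ and integrate over $A\times B$ to obtain
$$\int g_ww\ge\int_Bg_wx-\int_Ag_wx .$$
The same holds for $v$. Put $g=g_w+g_v$. Then $0\le g\le2D=8.46$, and
$$g[A]=g[B]=C:=2.2206+\tau/6 .$$

Define $\omega=13+g$ on $A$ and $\omega=13-g$ on $B$. Then $\omega\ge0$ and $\int\omega=13$. By (7), inequality (6) follows from $\int\omega x+\int Ly\le13D\int y$. With $\kappa=13D-\omega-L$, it thus remains to prove
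$$\int\omega\,(x-y)\le\int\kappa y.\tag{8}$$

### Step 4: Branch 1

Since $13D=54.99$, we have $\kappa\ge0$. Moreover,
$$\kappa[B]=41.99\cdot0.61+C-L[B]=25.6139+2.2206-\tfrac{11}6>26,$$
and
$$\kappa[A]-2\omega[B]=41.99\cdot0.39-26\cdot0.61+C-L[A]=0.5161+0.6606-\tfrac76>0.\tag{9}$$

Let $O=A\cap S$. Since $|S|=|B|$, we have $|O|=|B\setminus S|$. On $O$ we have $\kappa+2\omega=13D+\omega-L>52$, while on $B$ we have $\kappa\le41.99+8.46<52$. Therefore
$$\kappa[S]+2\omega[O]\ge\kappa[B]>26.\tag{10}$$

Define $a,b\ge0$ by $2a=\min\{d(z,y),d(x,y)\}$ and $2a+2b=d(x,y)$. By (1), $y\ge a$ on $S$ and $y\ge b$ on $A$. On $O$ we have $x\succeq_i y$, so (1) gives $y\ge a+b$ there. Hence
$$y\ge a\mathbf 1_S+b\mathbf 1_A .$$
Also, $x-y\le2a+2b$ everywhere, $x-y\le2a$ on $A$, and $x-y\le0$ on $O$. Using (9) and (10),
$$\int\omega\,(x-y)\le2a\big(13-\omega[O]\big)+2b\,\omega[B]\le a\,\kappa[S]+b\,\kappa[A]\le\int\kappa y .$$
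This proves (8), and so $\Delta^*\le4.23$. ∎

## 5. Adaptive adversaries force distortion above 3

Throughout this section, distinct voters are at distance $2$. Thus any function with all values in $\{1,3\}$, or all values in $\{3,5\}$, is a location. Write $\mathbf 3$ for the constant location.

We first build a chain of candidates such that stopping at any point of it has distortion above $3$ in some metric. An adaptive adversary cannot simply wait to see where a randomized rule stops, because it must commit to distances as it goes. We therefore add a fallback that recovers a ratio of almost $3$ when the rule moves past the point the adversary guessed.

### 5.1 A chain with no safe stopping point

We build rankings of $c_1,c_2,\dots$ by *moves*. For disjoint voter sets $E,F$, the move $(E,F)$ appends a new candidate. Voters in $E$ rank it last, voters in $F$ rank it first, and everyone else ranks it immediately above the previous candidate. The move *touches* $E\cup F$. We will use only finitely many sets, all of rational mass, so a finite electorate suffices.

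Call the move that creates $c_{t+1}$ *forcing* if, for some $s\le t$:

- **(F1)** every voter outside $E$ ranks $c_{t+1}$ above all of $c_s,\dots,c_t$;
- **(F2)** the voters outside $E$ who rank $c_t$ below all of $c_1,\dots,c_{s-1}$ have mass greater than $3|E|$.

Call a pair $(K,\beta)$ of nonnegative rationals *achievable* if the following holds. Let $B,U,W$ be disjoint sets with $|B|>0$, $|U|=K|B|$ and $|W|=\beta|B|$. Suppose all of $B$ ranks the latest candidate $c_s$ last. Then there is a finite sequence of forcing moves, touching only $U\cup W$, after which all of $U$ ranks the latest candidate below $c_1,\dots,c_s$.

The empty sequence shows that $(0,0)$ is achievable.

**Lemma 6 (hand-over).** Let $(K,\beta)$ be achievable, and let $B,U,W,c_s$ be as above. Let $E$ be disjoint from $B\cup U\cup W$, with $3|E|<(1+K)|B|$. Then the sequence above can be followed by the move $(E,U\cup W)$, and this move is forcing.

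*Proof.* Let the move create $c_{t+1}$, and use the index $s$. Voters in $U\cup W$ rank $c_{t+1}$ first. All other voters outside $E$ have been untouched since $c_s$ was created, so they have $c_{t+1}\succ c_t\succ\dots\succ c_s$. This gives (F1).

Voters in $B$ ranked $c_s$ last and have been untouched since, so they rank $c_t$ below $c_1,\dots,c_{s-1}$. So do the voters in $U$. Together they have mass $(1+K)|B|>3|E|$, which gives (F2). ∎

We call the whole sequence in Lemma 6 a *hand-over from $B$ to $E$*. Afterwards all of $E$ ranks the latest candidate last.

**Lemma 7.** Some pair $(K,\beta)$ with $K>2$ is achievable.

*Proof.* Let $(K,\beta)$ be achievable, and put $q=\frac27(1+K)$, so that $3q<1+K$. We claim that the pair
$$K'=q(1+K),\qquad\beta'=K+\beta+q\beta$$
is achievable.

Take $B,U,W$ for this pair. Split $U$ into $E,U_2$, of masses $q|B|$ and $qK|B|$. Split $W$ into $U_1,W_1,W_2$, of masses $K|B|$, $\beta|B|$ and $q\beta|B|$. First hand over from $B$ to $E$, using $U_1,W_1$. Then apply the achievability of $(K,\beta)$ to $E,U_2,W_2$.

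At the end, $U_2$ ranks the latest candidate below $c_1,\dots,c_s$. So does $E$, which ranked the last candidate of the hand-over at the bottom and was untouched afterwards. This proves the claim.

Finally,
$$K'-K=\tfrac27\Big(\big(K-\tfrac34\big)^2+\tfrac7{16}\Big)\ge\tfrac18 .$$
So seventeen iterations starting from $(0,0)$ give $K>2$. ∎

**Lemma 8.** There are a ranking profile on candidates $c_1,\dots,c_m$, a number $\gamma\in(0,2]$, and consistent assignments $d_1,\dots,d_m$ of locations with values in $\{1,3,5\}$, with the following properties. Here $\mathrm{sc}_t$ denotes cost under $d_t$.

1. For $t<m$, the assignment $d_t$ is defined on $c_1,\dots,c_{t+1}$, and $\mathrm{sc}_t(c_t)\ge3\,\mathrm{sc}_t(c_{t+1})+\gamma$. Also $d_t(\cdot,c_{t+1})\le\mathbf 3$, and $d_t$ stays consistent if $c_{t+1}$ is moved to $\mathbf 3$.
2. The assignment $d_m$ is defined on all candidates, and $\mathrm{sc}_m(c_m)\ge3\,\mathrm{sc}_m(c_1)+\gamma$.

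*Proof.* Take $(K,\beta)$ from Lemma 7. Partition the voters into groups $G_1,\dots,G_\ell$ of a common mass $g$, and sets $U,W$ of masses $Kg$ and $\beta g$. Choose $\ell$ so large that $\theta=|U\cup W|<1/4$. Then $g<1/8$.

Start with $c_1$ and make the move $(G_1,\emptyset)$. It is forcing with $s=1$, since $1-g>3g$. Then perform the hand-overs
$$G_1\to G_2\to\dots\to G_\ell\to G_1\to G_2\to\dots\to G_\ell,$$
always using $U,W$. Lemma 6 applies because $3g<(1+K)g$. Let $c_1,\dots,c_m$ be the resulting candidates. Every move is forcing. Each group $G_j$ is touched exactly twice, and both times it ranks the new candidate last.

*The assignments $d_t$ for $t<m$.* Let $E,s$ belong to the forcing move that creates $c_{t+1}$, and let $I=\{c_1,\dots,c_{s-1},c_{t+1}\}$. Voters in $E$ are at distance $3$ from every candidate. For $i\notin E$, set
$$d_t(i,c)=\begin{cases}1&\text{if }c\succeq_i c_{t+1},\\5&\text{if $i$ ranks $c$ strictly below every member of }I,\\3&\text{otherwise.}\end{cases}$$
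This is consistent, and it remains so if $c_{t+1}$ is moved to $\mathbf 3$.

Members of $I$ take values in $\{1,3\}$. By (F1), the other candidates take values in $\{3,5\}$. So all of these functions are locations. We have $\mathrm{sc}_t(c_{t+1})=1+2|E|$, whereas (F1) and (F2) give $\mathrm{sc}_t(c_t)>3+6|E|$.

*The assignment $d_m$.* Voters in $U\cup W$ are at distance $3$ from every candidate. For any other voter $i$, let $d_m(i,c_t)$ be $1$ plus twice the number of moves that touched her, up to and including the creation of $c_t$. This is consistent with her ranking. Each candidate takes values in $\{1,3\}$ or in $\{3,5\}$, because every group is touched once before any group is touched twice. Since $\theta<1/4$,
$$\mathrm{sc}_m(c_m)=5-2\theta>3(1+2\theta)=3\,\mathrm{sc}_m(c_1).$$

Let $\gamma$ be the least of these $m$ positive margins. All costs lie in $[1,5]$, so $\gamma\le2$. ∎

### 5.2 The fallback

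The next lemma is the binary-tree construction behind the oblivious lower bound of [FOS]. We prove the form we need. Given a distinguished candidate $c^*$, the *support* of $c$ is $|\{i:c\succeq_i c^*\}|$. In this lemma a rule starts empty-handed and may remain so, which counts as support $0$.

**Lemma 9 (after [FOS]).** For every $\varepsilon>0$ there are a finite electorate, an integer $h$, and a random profile on $h$ arriving candidates with a hidden distinguished candidate, such that every online rule ends with expected support at most $\varepsilon$.

*Proof.* Take an integer $q\ge2$ with $\alpha=1/q\le\varepsilon/2$. The instance of depth $0$ has one voter and one candidate, which is distinguished.

For depth $j+1$, present two independent instances of depth $j$, one after the other, with distinguished candidates $c_1^*$ and $c_2^*$. Split each voter into $q$ copies. One copy ranks the whole second instance above the first. The other copies insert the whole second instance immediately below $c_1^*$. An independent fair coin, which does not affect the profile, chooses $c^*\in\{c_1^*,c_2^*\}$.

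Consider a candidate with support $S$ within its own instance. If it belongs to the first instance, its new support is $S$ or $(1-\alpha)S$, according to the coin. If it belongs to the second, its new support is $\alpha$ or $S$.

For $s\ge\alpha$, let $M_j(s)$ be the supremum, over rules, of the probability of ending the depth-$j$ instance with support greater than $s$. At depth $j+1$, let $S_1$ be the support, within the first instance, of what the rule holds when that instance ends. Let $S_2$ be the support of its final candidate within the second instance, or $0$ if it ends without a candidate from that instance. Averaging over the coin, the final support exceeds $s$ with probability at most
$$\tfrac12\Pr[(1-\alpha)S_1>s]+\tfrac12\Pr[S_1>s\text{ or }S_2>s].$$
Conditionally on the first instance and the run on it, $S_2>s$ has probability at most $M_j(s)$. Therefore
$$M_{j+1}(s)\le\tfrac12M_j\Big(\frac s{1-\alpha}\Big)+M_j(s)-\tfrac12M_j(s)^2 .$$

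Let $M(s)=\limsup_jM_j(s)$. The map $u\mapsto u-u^2/2$ is continuous and increasing on $[0,1]$. So $M(s/(1-\alpha))=0$ implies $M(s)\le M(s)-M(s)^2/2$, that is, $M(s)=0$. Since $M(s)=0$ for $s\ge1$, finitely many such steps give $M(\alpha)=0$. The expected support is at most $\alpha+M_j(\alpha)$, which is at most $\varepsilon$ for large $j$. ∎

### 5.3 The adversaries

Take $m,\gamma$ from Lemma 8, and set
$$\varepsilon=\varepsilon_0=\tfrac12\,(1+10/\gamma)^{-m}.$$
Use the product of the electorates of Lemmas 8 and 9, with each construction acting on its own coordinate. Let $J=\lceil m/\varepsilon\rceil$, and fix the horizon $T=J+1+h$.

Suppose a rule has distortion at most $3+\varepsilon$, and put $Z=\mathrm{sc}(x_T)-3\,\mathrm{OPT}_T$. All our adversaries keep every cost in $[1,5]$. Hence $Z\ge-10$ always, and
$$\mathbb EZ\le5\varepsilon.\tag{11}$$

**A purely ordinal process.** Present copies of the candidates of Lemma 8, starting with $c_1$. The process is in *state* $t$ when the incumbent is a copy of $c_t$. In state $t$, the next challenger is a new copy of $c_{\min\{t+1,m\}}$. Copies of different candidates are ranked like the originals. Among copies of one candidate, later ones are preferred.

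Run the rule on this process. The state changes fewer than $m$ times. So there is a round $k\in\{2,\dots,J+1\}$ in which it changes with probability at most $\varepsilon$. Let $p_t$ be the probability that the state is $t$ just before round $k$. Put $P_t=p_1+\dots+p_t$, so that $P_0=0$ and $P_m=1$.

**The adversary $\mathcal A_t$, for $1\le t\le m$.** To *pad* means to present copies of the incumbent, at its location, until round $T$. Padding changes neither the winner's cost nor the optimum.

Before round $k$, and as long as the state is at most $t$, the adversary follows the ordinal process. It places copies of $c_s$ with $s\le t$ at $d_t(\cdot,c_s)$, and copies of $c_{t+1}$ at $\mathbf 3$. By Lemma 8 this is consistent. So far the rule sees exactly what it sees in the ordinal process. There are three cases.

1. *The state reaches $t+1$ before round $k$.* The incumbent is then at $\mathbf 3$. The adversary immediately presents a fresh random instance from Lemma 9, and then pads. A new candidate $c$ is at distance $1$ from voter $i$ if $c\succeq_i c^*$, and at distance $3$ otherwise. Each voter ranks the new candidates below her old candidates at distance $1$, and above all her other old candidates.

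   This is consistent, and the position of the new block reveals nothing about $c^*$. The optimum is $1$. A final winner of support $S$ costs $3-2S$, where the old incumbent counts as $S=0$. By Lemma 9, the conditional expectation of $Z$ is at least $-2\varepsilon$.

2. *The state is $t$ just before round $k$.* If $t=m$, the adversary pads, and $Z\ge\gamma$.

   If $t<m$, it presents the next copy of $c_{t+1}$ in its usual position in the rankings, but places it at $d_t(\cdot,c_{t+1})$. Then it pads. This is consistent, because this location is at most $\mathbf 3$ and the new copy is ranked just above the earlier ones. The ballots are still those of the ordinal process. So the event that this case occurs and the rule accepts has probability at most $\varepsilon$. If the rule rejects, then $Z\ge\gamma$.

3. *The state is below $t$ just before round $k$.* The adversary pads. This case has probability $P_{t-1}$.

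Combining the cases with (11),
$$5\varepsilon\ge\gamma(p_t-\varepsilon)-10\varepsilon-10P_{t-1}-2\varepsilon .$$
Since $\gamma\le2$, this gives $\gamma p_t\le10(P_{t-1}+2\varepsilon)$. Equivalently,
$$P_t+2\varepsilon\le(1+10/\gamma)(P_{t-1}+2\varepsilon).$$
This holds for every $t=1,\dots,m$, so
$$1+2\varepsilon\le2\varepsilon\,(1+10/\gamma)^m=1,$$
a contradiction. Thus $\Delta^*\ge3+\varepsilon_0$, which completes the proof of Theorem 2. ∎
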